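\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{cornorm}{Corollary of Lemma 3.2}
\renewcommand{\qedsymbol}{$\diamond$}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{GLUED POLYGONS AND A SHORT PROOF OF THE HIGH MOMENT ESTIMATE FOR WIGNER RANDOM MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Khorunzhiy and Vengerovsky for the moments $m_{2s}^{(n)}=\E\Tr A_n^{2s}$ of $n\times n$ Wigner matrices with bounded entries, where $s$ is of order $n^{2/3}$. We draw a closed path on a polygon and glue the sides that correspond to edges passed exactly twice. The other steps run around the holes of the resulting surface. Closing each hole with one marked vertex produces a term of the Wick expansion for the Gaussian Orthogonal Ensemble. It follows that $m_{2s}^{(n)}$ exceeds the Gaussian moment by at most a factor $1+O(s/n)$, for all $s$ up to a small multiple of $n$. The Gaussian estimate is proved as well. The argument needs no classification of self-intersections, no control of vertex degrees and no symmetry of the distribution of the entries.
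\end{abstract}

\section{Introduction}

The traces of high powers of a large random matrix describe its spectrum near the edge. The basic example is the Wigner ensemble of real symmetric $n\times n$ matrices
\begin{equation}
(A_n)_{ij}=\frac{a_{ij}}{\sqrt n},
\end{equation}
where the variables $a_{ij}$, $i\le j$, are independent, centered and of variance one. Wigner \cite{W} expanded $m_{2s}^{(n)}=\E\Tr A_n^{2s}$ over closed paths of $2s$ steps. For fixed $s$ he found that $m_{2s}^{(n)}/n$ tends to the Catalan number $t_s=(2s)!/(s!\,(s+1)!)$.

For bounded and symmetrically distributed entries, the estimate
\begin{equation}\label{wig}
m_{2s}^{(n)}\le n\,t_s\,(1+o(1))
\end{equation}
was extended to $s=o(n^{1/6})$ by F\"uredi and Koml\'os \cite{FK}, and to $s=o(n^{1/2})$ and then $s=o(n^{2/3})$ by Sinai and Soshnikov \cite{SS1,SS2}. The critical regime $s^3=\mu n^2$, where a factor depending on $\mu$ appears, was studied by Soshnikov \cite{S} and Ruzmaikina \cite{R}. Khorunzhiy and Vengerovsky \cite{KV} found a class of paths missed by these arguments and completed the proof. Their main result, Theorem 4.1 of \cite{KV}, is the subject of this paper. Khorunzhiy \cite{K} later carried the method over to entries with $12+\delta$ moments.

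A second approach is due to Feldheim and Sodin \cite{FS}. They replace powers by Chebyshev polynomials and count non-backtracking paths when $|a_{ij}|=1$. A separate analysis of backtracking and of multiple edges then handles general symmetric distributions. Liu and Zou \cite{LZ} combine Chebyshev polynomials with the Wick formula and pass to symmetric sub-Gaussian entries by graph reductions. These papers prove edge universality, as do the resolvent methods (see \cite{LY}); here we are concerned only with the upper bound. For non-symmetric distributions, P\'ech\'e and Soshnikov \cite{PS} obtained $\|A_n\|\le 2+o(n^{-6/11+\epsilon})$ by counting paths.

Let us recall where the difficulty lies. If the entries are symmetric and all their moments are dominated by the Gaussian ones, then $m_{2s}^{(n)}$ is bounded term by term by the moment of the Gaussian Orthogonal Ensemble (GOE); see \cite{L,BrvH}. In general this fails because of the edges passed more than twice. A path has many opportunities to repeat an edge at a vertex of large degree, and the hardest part of \cite{KV} is the control of such vertices.

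We avoid this question by never counting the two kinds of edges together. The edges passed exactly twice define a partial gluing of a polygon, which we map injectively to a Gaussian Wick pairing with marked vertices. The remaining steps form closed paths of their own. These pass every edge at least three times, so a crude count is enough for them.

Several ingredients are borrowed. Gluings with free sides are the usual diagrams for a Gaussian matrix plus a deterministic one; see, for example, \cite{GLZ,LZ}. Replacing a face by a star is a classical operation on maps \cite{Wa}. Counting paths by comparison with a smaller random matrix is the idea of Bandeira and van Handel \cite{BvH}, and the use of biased two-valued entries for this purpose comes from \cite{LHY}. Our Gaussian estimate is of a known type \cite{L}, and we derive it by the standard reduction of a map to its scheme \cite{O,CMS,FS}. To our knowledge, the new point is the comparison obtained by combining Lemmas 2.2, 3.1 and 3.3.

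Section 2 describes paths and gluings, and Section 3 contains the counting estimates. The main theorem is stated and proved in Section 4. Section 5 works through an example, and the Appendix treats unbounded entries. The letters $C,C_0,\dots,C_3$ and $K$ denote absolute constants.

\section{Closed paths and glued polygons}

In Sections 2 and 3 we assume only that the variables $a_{ij}=a_{ji}$, $i\le j$, are independent and that, for some $U,V\ge1$,
\begin{equation}\label{hyp}
\E a_{ij}=0,\qquad \E|a_{ij}|^2\le1,\qquad \E|a_{ij}|^4\le V,\qquad |a_{ij}|\le U.
\end{equation}

\subsection{Paths and heavy systems}

A {\it closed path} of length $r\ge1$ is a sequence $(i_0,i_1,\dots,i_r=i_0)$ of {\it labels} from $\{1,\dots,n\}$. Its step number $t$ passes the {\it edge} $\{i_{t-1},i_t\}$. Edges are not oriented, and loops are allowed. We have
\begin{equation}\label{trace}
m_{2s}^{(n)}=n^{-s}\sum_{I}\E\{a_{i_0i_1}a_{i_1i_2}\cdots a_{i_{2s-1}i_0}\},
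\end{equation}
where $I$ runs over the closed paths of length $2s$.

\begin{definition}
A system of type $\lambda=(\lambda_1,\dots,\lambda_k)$ is a $k$-tuple of closed paths of lengths $\lambda_1,\dots,\lambda_k$. Its weight is $\CQ=\prod_\gamma\E|a_\gamma|^{\nu_\gamma}$, where $\gamma$ runs over the edges it uses and $\nu_\gamma$ is the total number of passages of $\gamma$ by the $k$ paths. The system is heavy if $\nu_\gamma\ge3$ for all these edges.
\end{definition}

We denote by $H_n(\lambda)$ the total weight of the heavy systems of type $\lambda$, and set $H_n(\emptyset)=1$.

\subsection{Gluings and their boundaries}

Take a polygon with {\it corners} $0,1,\dots,2s-1$, whose side number $t$ joins the corners $t-1$ and $t$ modulo $2s$. The corner $0$ is the {\it root}.

\begin{definition}
A gluing $\pi$ is a set of disjoint pairs of sides, together with a choice, for each pair, of one of the two bijections between the ends of its sides. These bijections identify corners, and the resulting classes of corners are the vertices of $\pi$. Unpaired sides are called free. A gluing without free sides is complete.
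\end{definition}

A complete gluing turns the perimeter of the polygon into a connected graph with $s$ edges. Its number of vertices therefore satisfies $v(\pi)\le s+1$.

Let $G_n=(g_{ij})$ be the GOE matrix, that is, the centered Gaussian symmetric matrix with $\E g_{ij}g_{i'j'}=\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}$. The two terms of the covariance are the two ways to glue a pair of sides. Hence the Wick formula reads
\begin{equation}\label{wick}
M_s(n):=n^{-s}\,\E\Tr G_n^{2s}=\sum_{\pi\ \mathrm{complete}}n^{v(\pi)-s}.
\end{equation}

\begin{lemma}\label{bdry}
Each vertex of a gluing carries either zero or two ends of free sides.
\end{lemma}

\begin{proof}
Exactly two ends of sides meet at each corner. An end of a paired side is identified with exactly one other end, and an end of a free side with none. So the corners of a vertex form a chain, which either closes up or terminates in two ends of free sides.
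\end{proof}

We call these two kinds of vertices {\it inner} and {\it boundary} vertices, and denote the number of inner vertices by $f(\pi)$. The number of free sides is even, say $2l$. By Lemma \ref{bdry}, the free sides and the boundary vertices form a graph with all degrees equal to two. Thus there are $2l$ boundary vertices, and this graph is a disjoint union of cycles, possibly of length one or two. We call them the {\it boundary cycles}.

For each $\pi$ we fix an order of the boundary cycles, and a starting point and a direction on each of them. Their lengths form a sequence $\lambda(\pi)$ with sum $2l$.

\subsection{Decomposition of a path}

\begin{lemma}\label{dec}
With the sum taken over all gluings of the $2s$-gon,
\begin{equation}\label{decomp}
m_{2s}^{(n)}\le\sum_\pi n^{f(\pi)-s}\,H_n(\lambda(\pi)).
\end{equation}
\end{lemma}

\begin{proof}
A path that passes some edge exactly once contributes zero to \eqref{trace}. Given any other path $I$, write the label $i_t$ at the corner $t$. For each edge passed exactly twice, glue the two corresponding sides so that identified corners have equal labels; for a loop, take either of the two ways. We obtain a gluing $\pi$ with one label on each vertex.

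The free sides of $\pi$ are precisely the steps of $I$ along the edges passed at least three times. Hence the labels read along the boundary cycles form a heavy system of type $\lambda(\pi)$. Since $\E|a_\gamma|^2\le1$, the expectation attached to $I$ in \eqref{trace} is at most the weight of this system in absolute value. Finally, $I$ is determined by $\pi$, the system, and the labels of the inner vertices. These labels can be chosen in at most $n^{f(\pi)}$ ways.
\end{proof}

\section{Estimates of the sets of gluings and paths}

\subsection{Closing the boundary cycles}

Let $\Pi(l,k)$ be the set of gluings of the $2s$-gon with $2l$ free sides and $k$ boundary cycles. The next lemma is the main step of the proof.

\begin{lemma}\label{cap}
For all $l,k\ge1$,
\[
\sum_{\pi\in\Pi(l,k)}n^{f(\pi)-s}\le\binom{s+l+1}{k}\,n^{-l-k}\,M_{s+l}(n).
\]
\end{lemma}

\begin{proof}
Given $\pi\in\Pi(l,k)$, cut each free side in two by a new corner. The polygon now has $2(s+l)$ sides and the same root. By Lemma \ref{bdry}, exactly two of the half-sides end at each boundary vertex. Glue these two together, old corner to old corner and new corner to new corner. With the pairs of $\pi$, this gives a complete gluing $\pi'$.

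The old corners identified in this way already belonged to the same vertex, so the $f(\pi)+2l$ vertices of $\pi$ are unchanged. The new corners are identified exactly when they lie on the same boundary cycle. Thus each boundary cycle has become a star with one new vertex at its center, and
\[
v(\pi')=f(\pi)+2l+k,\qquad\text{that is,}\qquad n^{f(\pi)-s}=n^{-l-k}\,n^{v(\pi')-(s+l)}.
\]

Mark the $k$ new vertices. We recover $\pi$ from the marked gluing by ungluing the sides that touch a marked vertex and erasing the corners of the marked vertices. Since $v(\pi')\le s+l+1$, each $\pi'$ comes from at most $\binom{s+l+1}{k}$ gluings $\pi$. Now apply \eqref{wick} with $s+l$ in place of $s$.
\end{proof}

\subsection{A rough bound for the norm}

The only analytic estimate we need is the following textbook one.

\begin{lemma}\label{norm}
Let $b$ be a real symmetric $r\times r$ matrix whose entries $b_{ij}$, $i\le j$, are independent and satisfy $\E e^{tb_{ij}}\le e^{2t^2}$ for all real $t$. Then $\E\|b\|^{2q}\le(C_0q)^q$ for every integer $q\ge r/2$.
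\end{lemma}

\begin{proof}
Comparing volumes, we find a $1/4$-net of the unit sphere with at most $9^r\le81^q$ points. Then $\|b\|\le2\max|\langle bx,x\rangle|$, where $x$ runs over the net. For a unit vector $x$, the variable $\xi=\langle bx,x\rangle$ is a linear combination of the $b_{ij}$, $i\le j$, whose squared coefficients sum to at most $2$. So $\E e^{t\xi}\le e^{4t^2}$. Taking $t=\sqrt q$, we get $\E\xi^{2q}\le(2q)!\,t^{-2q}\,\E\cosh t\xi\le(4e^4q)^q$. The lemma follows with $C_0=4\cdot81\cdot4e^4$.
\end{proof}

\begin{cornorm}
With $C_1=8C_0^2$, the Gaussian moments satisfy
\begin{align}
M_q(r)&\le r\,(C_0q/r)^q&&\text{for } q\ge r/2,\label{rough}\\
M_{p+1}(n)&\le C_1M_p(n)&&\text{for } p\le n.\label{ratio}
\end{align}
\end{cornorm}

\begin{proof}
The first bound follows from $\Tr G_r^{2q}\le r\|G_r\|^{2q}$. By the Cauchy--Schwarz inequality, the ratio $M_{p+1}(n)/M_p(n)$ is non-decreasing in $p$. For $p\le n$ its $n$-th power is therefore at most $M_{2n}(n)/M_n(n)$. Here $M_{2n}(n)\le n(2C_0)^{2n}\le C_1^n$ by \eqref{rough}, and $M_n(n)\ge1$ by \eqref{wick}.
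\end{proof}

\subsection{Counting the heavy systems}

\begin{lemma}\label{heavy}
Let $\lambda_1+\dots+\lambda_k=2l\ge2$ and $U^2l/n\le\delta\le1$. Then, with $C_2=e^2C_0$,
\[
H_n(\lambda)\le k!\,\delta^{-k}\left(C_2\,(V^2\delta)^{1/3}\,n\right)^l.
\]
\end{lemma}

\begin{proof}
Consider a heavy system with $u$ distinct labels. Its graph has at most $2l/3$ edges and at most $k$ components. Hence $u\le2l/3+k$, or
\begin{equation}\label{u1}
l-u\ge l/3-k.
\end{equation}
Next, put the charge $\min(\nu_\gamma,4)\ge3$ on each of the two ends of every edge $\gamma$. Every label receives a total charge of at least $4$. Indeed, if it carries only one end, then the corresponding $\nu_\gamma$ is even, because closed paths leave a label as often as they enter it. Thus $4u\le2\sum_\gamma\min(\nu_\gamma,4)$. Since $\sum_\gamma\nu_\gamma=2l$, this means that
\[
\sum_\gamma(\nu_\gamma-4)_+\le2(l-u).
\]
By \eqref{hyp}, $\E|a_\gamma|^\nu\le VU^{(\nu-4)_+}$ for $\nu\ge3$. We conclude that
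\begin{equation}\label{u2}
u\le l\qquad\text{and}\qquad\CQ\le V^{2l/3}\,U^{2(l-u)}.
\end{equation}

Call two systems equivalent if they differ by a renaming of labels. The class of our system has at most $n^u$ members with labels in $\{1,\dots,n\}$. It has $2l(2l-1)\cdots(2l-u+1)\ge l^u$ members with labels in $\{1,\dots,2l\}$. Let $\mathcal S$ be the set of heavy systems of type $\lambda$ with labels in $\{1,\dots,2l\}$. Then \eqref{u1} and \eqref{u2} give
\begin{equation}\label{compress}
H_n(\lambda)\le V^{2l/3}\sum_{\mathcal S}\left(\frac nl\right)^{u}U^{2(l-u)}
=V^{2l/3}\left(\frac nl\right)^{l}\sum_{\mathcal S}\left(\frac{U^2l}{n}\right)^{l-u}
\le V^{2l/3}\left(\frac nl\right)^{l}\delta^{\,l/3-k}\,|\mathcal S|.
\end{equation}

To bound $|\mathcal S|$, take a symmetric $2l\times2l$ matrix $b$ with independent entries equal to $2$ with probability $1/3$ and to $-1$ otherwise. They are centered, and $\E b_{ij}^\nu=(2^\nu+2(-1)^\nu)/3\ge1$ for $\nu\ge2$. So in the expansion of $\E\prod_i\Tr b^{\lambda_i}$ every system has a non-negative contribution, and every heavy system contributes at least $1$. By Hoeffding's lemma, $\E e^{tb_{ij}}\le e^{9t^2/8}$, and Lemma \ref{norm} applies. Hence
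\[
|\mathcal S|\le\E\prod_{i=1}^k\Tr b^{\lambda_i}\le(2l)^k\,\E\|b\|^{2l}\le k!\,e^{2l}\,(C_0l)^l.
\]
Inserting this in \eqref{compress} completes the proof.
\end{proof}

\subsection{Counting the complete gluings}

\begin{lemma}\label{goe}
There is an absolute constant $C$ such that, for all $s,n\ge1$,
\[
4^{-s}M_s(n)\le\frac{e^{C\rho}}{\sqrt{\pi\rho}}+\frac12,\qquad\text{where }\ \rho=\frac{s^3}{n^2}.
\]
\end{lemma}

\begin{proof}
Let $\eps_g(s)$ be the number of complete gluings of the $2s$-gon with $s+1-g$ vertices. By \eqref{wick},
\begin{equation}\label{genus}
M_s(n)=\sum_{g=0}^s\eps_g(s)\,n^{1-g}.
\end{equation}

We reduce a complete gluing by two operations, which preserve $g$ and never remove the vertex containing the root. A vertex of degree one is a single corner whose two sides are folded together. We delete such pairs of sides as long as possible. If $g=0$, nothing remains and the gluing is a rooted plane tree, so
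\begin{equation}\label{g0}
\eps_0(s)=t_s\le4^s/\sqrt{\pi s^3}.
\end{equation}
If $g\ge1$, we then erase the two corners of each non-root vertex of degree two, merging its two edges into one. The result is a {\it scheme}: a complete gluing whose non-root vertices have degree at least three. If it has $q$ edges, then $2q\ge1+3(q-g)$, so $q\le3g-1$.

Conversely, the gluing is obtained from its scheme by subdividing the edges and then inserting a plane tree, possibly empty, at every corner. The root corner receives two trees, one on each side of the root. Put
\[
R=\frac1{\sqrt{1-4x}},\qquad T=\sum_{j\ge0}t_jx^j=\frac{2R}{1+R},\qquad Y=\sum_{j\ge1}(xT^2)^j=\frac{R-1}2,
\]
and note that $T(1+Y)=R$. The gluings with a given scheme of $q$ edges, counted by their number of edges, have the generating function $TY^q$.

For $g=1$ there are two schemes: the $2$-gon glued into a loop, and the same loop joined to the root by an edge. Since $T(Y+Y^2)=(R^2-R)/2$, we get
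\begin{equation}\label{g1}
\eps_1(s)\le4^s/2.
\end{equation}

Now let $g=h+1$ with $1\le h<s$. We count the schemes crudely. Using \eqref{genus} with $n=s=q$, and then \eqref{rough}, we get
\[
\eps_{h+1}(q)\le q^hM_q(q)\le q^{h+1}C_0^q.
\]
Summing over $q\le3h+2\le5h$, we see that there are at most $(5h)^{h+2}C_0^{5h}\le(C_3h)^h$ schemes.

The series $1$, $Y$ and $TY$ are dominated by $R$ coefficient by coefficient. So $TY^q$ is dominated by $R^{3h+2}=R^{3h}/(1-4x)$. With $z=s/(s+h)$,
\[
[x^s]R^{3h+2}=4^s\sum_{j\le s}4^{-j}[x^j]R^{3h}\le4^sz^{-s}(1-z)^{-3h/2}\le4^se^h\left(\frac{2s}h\right)^{3h/2}.
\]
Therefore $\eps_{h+1}(s)\,n^{-h}\le4^s\,(C\rho/(2h))^{h/2}$ with $C=16e^2C_3^2$. The Cauchy--Schwarz inequality and $h!\le h^h$ give
\begin{equation}\label{g2}
4^{-s}\sum_{h\ge1}\eps_{h+1}(s)\,n^{-h}
\le\Bigl(\sum_{h\ge1}2^{-h}\Bigr)^{1/2}\Bigl(\sum_{h\ge1}\frac{(C\rho)^h}{h!}\Bigr)^{1/2}
=\sqrt{e^{C\rho}-1}\le\frac{e^{C\rho}-1}{\sqrt{\pi\rho}},
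\end{equation}
where the last step uses $C\ge\pi$. It remains to insert \eqref{g0}, \eqref{g1} and \eqref{g2} in \eqref{genus}.
\end{proof}

\section{Estimates of the moments of Wigner matrices}

The bound of \cite{KV} is expressed through the function
\begin{equation}\label{B}
B(\tau)=\lim_{s\to\infty}\frac1{t_s}\sum_\theta\exp\left\{\frac{\tau\max_t\theta(t)}{\sqrt s}\right\},\qquad\tau>0,
\end{equation}
where $\theta$ runs over the Dyck paths of $2s$ steps. The existence of a finite limit is a hypothesis in \cite{KV} and was proved in \cite{KM}. We do not need it, and the limit may be read as a lower limit.

\subsection{Main results}

\begin{theorem}\label{main}
Let the variables $a_{ij}$, $i\le j$, be independent, with $\E a_{ij}=0$, $\E a_{ij}^2=1$ and $|a_{ij}|\le U$ for a constant $U$. Let $s_n^3=\mu n^2$ with $\mu>0$. Then
\begin{equation}\label{sharp}
\limsup_{n\to\infty}\frac{\sqrt{\pi\mu}}{4^{\lfloor s_n\rfloor}}\,\E\Tr A_n^{2\lfloor s_n\rfloor}\le e^{C\mu}+\frac{\sqrt{\pi\mu}}2,
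\end{equation}
where $C$ is the absolute constant of Lemma \ref{goe}. In particular, for all large $n$,
\begin{equation}\label{KVform}
\frac{\sqrt{\pi\mu}}{4^{s_n}}\,\E\Tr A_n^{2\lfloor s_n\rfloor}\le B(6\mu^{1/2})\,e^{C\mu}.
\end{equation}
\end{theorem}

Inequality \eqref{KVform} is Theorem 4.1 of \cite{KV}, where the entries are also assumed to be identically and symmetrically distributed. We deduce it from a comparison that holds at finite $n$.

\begin{theorem}\label{comp}
There is an absolute constant $K$ such that, if \eqref{hyp} holds and $KV^2U^2s\le n$, then
\[
m_{2s}^{(n)}\le\left(1+\frac{KV^2s}{n}\right)M_s(n).
\]
\end{theorem}

\noindent{\it Remarks.}

1. Theorem \ref{comp} and Lemma \ref{goe} cover every sequence $s\to\infty$ with $\limsup s^3/n^2=\mu<\infty$. For fixed $U$ they give $\limsup m_{2s}^{(n)}/(nt_s)\le e^{C\mu}+\sqrt{\pi\mu}/2$. The case $\mu=0$ is \eqref{wig}.

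2. We use only the independence, the zero means and the absolute moments of the entries. Both theorems therefore hold for Hermitian matrices, with $\E|a_{ij}|^2$ in place of $\E a_{ij}^2$ and with the same right-hand sides.

\subsection{Comparison with the Gaussian moments}

\begin{proof}[Proof of Theorem \ref{comp}]
Set $\delta=(2C_1C_2)^{-3}V^{-2}$ and $K=6(2C_1C_2)^3$. Then $KV^2=6/\delta$, and the hypothesis reads $6U^2s\le\delta n$. For $1\le l\le s$ it implies
\[
\frac{U^2l}n\le\delta\le1,\qquad s+l\le n,\qquad\frac{3s}{\delta n}\le\frac12.
\]

By \eqref{wick}, the complete gluings contribute exactly $M_s(n)$ to \eqref{decomp}. Let $Z_{l,k}$ be the contribution of $\Pi(l,k)$, where $1\le l\le s$ and $k\ge1$. Lemmas \ref{cap} and \ref{heavy} give
\[
Z_{l,k}\le\binom{s+l+1}k\,n^{-l-k}\,M_{s+l}(n)\cdot k!\,\delta^{-k}\left(\frac n{2C_1}\right)^l
\le2^{-l}\left(\frac{3s}{\delta n}\right)^kM_s(n).
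\]
In the last step we used $s+l+1\le3s$ and the bound $M_{s+l}(n)\le C_1^lM_s(n)$ from \eqref{ratio}. Summing the two geometric series, we obtain
\[
m_{2s}^{(n)}\le M_s(n)+\sum_{l,k\ge1}Z_{l,k}\le\left(1+\frac{6s}{\delta n}\right)M_s(n).\qedhere
\]
\end{proof}

\subsection{The critical regime}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=\lfloor s_n\rfloor$ and $V=U^4$. Then $s/n\to0$ and $s^3/n^2\to\mu$, so Theorem \ref{comp} and Lemma \ref{goe} give \eqref{sharp}.

To put this in the form \eqref{KVform}, we use the classical fact \cite{BKR} that the mean of $\max_t\theta(t)$ over the Dyck paths of $2s$ steps is $(1+o(1))\sqrt{\pi s}$. Since $e^y\ge1+y$, it yields $B(6\mu^{1/2})\ge1+6\sqrt{\pi\mu}$. Hence the right-hand side of \eqref{KVform} is strictly larger than that of \eqref{sharp}. As $4^{-s_n}\le4^{-s}$, inequality \eqref{KVform} holds for all large $n$.
\end{proof}

\section{An example}

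Consider the path $I=(1,2,1,3,2,1,2,3,1)$ of $2s=8$ steps. It passes the edge $\{1,3\}$ at steps $3$ and $8$, and the edge $\{2,3\}$ at steps $4$ and $7$. We glue these two pairs of sides. The corners $3$ and $7$ form the only inner vertex, and the boundary vertices are the classes of corners $\{0,2\}$, $\{1\}$, $\{4,6\}$ and $\{5\}$.

There are two boundary cycles, one made of the sides $1,2$ and the other of the sides $5,6$. Thus $f=1$ and $l=k=2$. The cycles carry the paths $(1,2,1)$ and $(2,1,2)$. Neither path is heavy alone, but together they pass the edge $\{1,2\}$ four times. This is why Lemma \ref{heavy} deals with systems of paths.

Cutting each free side $t$ into halves $t'$ and $t''$, we get a $12$-gon with the sides
\[
1',\ 1'',\ 2',\ 2'',\ 3,\ 4,\ 5',\ 5'',\ 6',\ 6'',\ 7,\ 8.
\]
The new pairs are $(1',2'')$, $(1'',2')$, $(5',6'')$ and $(5'',6')$. The gluing $\pi'$ is a plane tree with $f+2l+k=7$ vertices, formed by two branches of lengths $2$ and $4$ issuing from the root. The marked vertices lie at depth $1$ on the first branch and at depth $3$ on the second.

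In a longer path, any number of glued edges may be attached to a boundary vertex. The construction leaves them in place, and $M_{s+l}(n)$ counts them whatever their arrangement. For this reason vertices of large degree need no separate treatment.

\section{Appendix}

Theorem \ref{comp} allows $U$ to grow with $n$, so it also applies to truncated entries.

\begin{theorem}
Let the variables $a_{ij}$, $i\le j$, be independent, with a common symmetric distribution of variance one and finite fourth moment. Let $1\le U_n=o(n^{1/6})$, and let $\hat A_n$ be obtained from $A_n$ by replacing with zero every $a_{ij}$ such that $|a_{ij}|>U_n$. Then \eqref{sharp} and \eqref{KVform} hold for $\hat A_n$. If $\E a_{11}^{12}<\infty$, then $U_n$ can be chosen so that $\mathbf P\{A_n\ne\hat A_n\}\to0$.
\end{theorem}

\begin{proof}
The truncated entries satisfy \eqref{hyp} with $U=U_n$ and $V=\E a_{11}^4$. Since $U_n^2s_n/n\to0$, the proof of Theorem \ref{main} applies. For each fixed $\eta>0$,
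\[
n^2\,\mathbf P\{|a_{11}|>\eta n^{1/6}\}\le\eta^{-12}\,\E\bigl\{a_{11}^{12}\,\mathbf 1_{|a_{11}|>\eta n^{1/6}}\bigr\}\to0.
\]
So we may take $U_n=\eta_nn^{1/6}$ with $\eta_n\to0$ slowly enough.
\end{proof}

The choice $U_n=n^{1/25}$ recovers the estimate for truncated matrices proved in Section 6 of \cite{KV}, where $76$ moments are assumed. Some truncation is necessary, because $m_{2s}^{(n)}\ge n^{-s}\,\E a_{11}^{2s}$ may be infinite.

\end{document}
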